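\documentclass[12pt,a4paper]{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[cm]{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}

\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{Short proofs for list problems on graphs of bounded treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Meeks and Scott proved that \textsc{List Edge Chromatic Number} and \textsc{List Total Chromatic Number} can be solved in linear time on graphs of bounded treewidth, and that \textsc{List Hamilton Path} is W[1]-hard with parameter pathwidth. We give simpler proofs of both theorems. In the first, a degree count and Hall's theorem replace the analysis of tree decompositions and the appeal to Galvin's theorem. For the second we give a short reduction from \textsc{Dominating Set}, which also shows that the problem is W[2]-hard.
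\end{abstract}

\section{Introduction}

Bounding the treewidth of the input makes many NP-hard graph problems easy: both the chromatic number and the existence of a Hamilton path can then be determined in linear time \cite{arnborg89}. Lists can destroy this tractability. Fellows, Fomin, Lokshtanov, Rosamond, Saurabh, Szeider and Thomassen \cite{fellows11} showed that deciding whether the vertices of a graph can be coloured from given lists is W[1]-hard with parameter treewidth. They also showed that the list chromatic number itself remains easy to compute.

\begin{thm}[\cite{fellows11}]
The list chromatic number of an $n$-vertex graph of treewidth at most $w$ can be computed in time $f(w)\cdot n$, for some function $f$.
\label{vertex}
\end{thm}

(A tree decomposition need not be supplied, since one can be found within a time bound of the same form \cite{bodlaender96}.) Answering two questions from \cite{fellows11}, Meeks and Scott \cite{meeks16} extended Theorem \ref{vertex} to edge-colourings and total colourings, and proved that a list version of \textsc{Hamilton Path} is W[1]-hard. We give new proofs of these two results.

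The difficulty in the colouring theorem lies with graphs of large maximum degree. The earlier treatments of this case \cite{borodin97,bruhn16,meeks16} rest on Galvin's theorem \cite{galvin95} or a strengthening of it, and through this on the existence of stable matchings. In Section \ref{colouring} we handle it using only Hall's theorem and the fact that graphs of bounded treewidth have few edges. One argument serves for both edge-colourings and total colourings.

The hardness proof in \cite{meeks16} uses gadgets that exchange vertices between paths, and must keep exact account of the resulting shifts in position. In Section \ref{hamilton} we give a reduction that needs no such account. Its correctness comes down to the observation that $2k$ vertices can be the ends of at most $k$ disjoint non-trivial paths.

The rest of this section fixes our definitions and states the complexity results we need.

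\subsection{Problems considered}

All graphs are finite and simple. We write $d(v)$ for the degree of $v$, $\Delta(G)$ for the maximum degree of $G$, and $\Gamma(U)$ for the set of vertices with a neighbour in $U$.

An edge-colouring is \emph{proper} if incident edges get different colours. A \emph{total colouring} colours both vertices and edges. It is proper if, in addition, adjacent vertices get different colours and each edge differs in colour from its endpoints. The \emph{list edge chromatic number} $\ch'(G)$ is the least $c$ such that, however we give each edge a list of at least $c$ colours, some proper edge-colouring takes the colour of each edge from its list. The \emph{list chromatic number} and the \emph{list total chromatic number} $\ch_T(G)$ are defined in the same way for vertex colourings and total colourings. We study three problems.

\begin{quote}
\textsc{List Edge Chromatic Number}\\
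\textit{Input:} A graph $G$.\\
\textit{Task:} Compute $\ch'(G)$.

\textsc{List Total Chromatic Number}\\
\textit{Input:} A graph $G$.\\
\textit{Task:} Compute $\ch_T(G)$.

\textsc{List Hamilton Path}\\
\textit{Input:} A graph $H$ on $N$ vertices, and a list $L_x\subseteq\{1,\ldots,N\}$ for each vertex $x$.\\
\textit{Task:} Decide whether $H$ has a Hamilton path $x_1\ldots x_N$ with $i\in L_{x_i}$ for all $i$.
\end{quote}

We call such a Hamilton path \emph{valid}.

\subsection{Treewidth and Pathwidth}

A \emph{tree decomposition} of $G$ assigns a \emph{bag} of vertices of $G$ to each node of a tree, so that the bags containing any given vertex form a non-empty subtree and any two adjacent vertices share a bag. Its \emph{width} is one less than the size of a largest bag. The \emph{treewidth} of $G$ is the least possible width, and the \emph{pathwidth} is the least possible width when the tree is a path. We use two standard facts: taking a subgraph does not increase treewidth, and an $n$-vertex graph of treewidth at most $k$ has at most $kn$ edges.

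\subsection{Parameterised complexity}

A problem with parameter $k$ is \emph{fixed parameter tractable} if instances of size $n$ can be solved in time $f(k)n^{O(1)}$. Hardness for the class W[1] is evidence against this, and every W[2]-hard problem is W[1]-hard; see \cite{cygan15} for background.

Given a graph $G$ and an integer $k$, \textsc{Dominating Set} asks for a set $S$ of at most $k$ vertices such that every vertex lies in $S$ or has a neighbour in $S$.

\begin{thm}[\cite{chen06,downey95}; see {\cite[Chapters 13 and 14]{cygan15}}]
\textsc{Dominating Set} is W[2]-hard with parameter $k$. If the exponential time hypothesis holds, it cannot be solved in time $f(k)n^{o(k)}$.
\label{domset}
\end{thm}

\section{List Chromatic Number Problems}
\label{colouring}

In this section we prove the first theorem of Meeks and Scott.

\begin{thm}
On $n$-vertex graphs of treewidth at most $k$, both \textsc{List Edge Chromatic Number} and \textsc{List Total Chromatic Number} can be solved in time $f(k)\cdot n$, for some function $f$. In particular, both are fixed parameter tractable with parameter treewidth.
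\label{fpt}
\end{thm}

As in \cite{meeks16}, graphs of small maximum degree are passed to Theorem \ref{vertex}. The work is to show that for all other graphs the answer depends only on the maximum degree.

\subsection{Background}

The edges at a vertex of maximum degree show that $\ch'(G)\geq\Delta(G)$ and $\ch_T(G)\geq\Delta(G)+1$. Meeks and Scott proved that equality holds in both when $G$ has treewidth at most $k$ and $\Delta(G)\geq(k+2)2^{k+2}$. They use a tree decomposition to find many vertices with the same neighbourhood, and then apply Galvin's theorem that $\ch'(H)=\Delta(H)$ for bipartite $H$.

A quadratic threshold follows from earlier work of Borodin, Kostochka and Woodall on graphs of bounded maximum average degree \cite[Theorem 7]{borodin97}; see also \cite{woodall10}. That proof combines an iterated counting argument with their theorem that a bipartite graph can be edge-coloured whenever each edge $uw$ has a list of $\max\{d(u),d(w)\}$ colours. Bruhn, Lang and Stein \cite{bruhn16} obtained the threshold $(k+3)^2/2$ for $\ch'$ by combining the same theorem with the structural argument of \cite{meeks16}. Our threshold is $4k^2$. It is never larger than that of \cite{meeks16}, but its constant is worse than those of \cite{borodin97,bruhn16}.

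Several of our steps are borrowed. Deleting the edges at a set of low-degree vertices, and colouring such vertices last in a total colouring, are devices from \cite{borodin97,meeks16}. The induction on colours in Lemma \ref{rivals} is the kernel method of Bondy, Boppana and Siegel, as used by Galvin \cite{galvin95}. Our use of Hall's theorem is a form of the expansion lemma from kernelisation \cite[Chapter 2]{cygan15}. The new point is that, once each high-degree vertex has reserved some neighbours for itself, two levels of priority among the edges are enough. The matchings needed by the kernel method then come from a single extremal choice.

\subsection{Results and Proofs}

We deduce Theorem \ref{fpt} from the following bound.

\begin{thm}
Let $k\geq1$ and $D\geq4k^2$ be integers, and let $G$ have treewidth at most $k$ and maximum degree at most $D$. Then $\ch'(G)\leq D$ and $\ch_T(G)\leq D+1$.
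\label{bound}
\end{thm}

The proof uses two lemmas. The first takes the place of Galvin's theorem.

\begin{lma}
Let $H$ be a bipartite graph with vertex classes $U$ and $W$. Suppose that each edge is either \emph{reserved} or \emph{ordinary}, and that no vertex of $U$ lies on two reserved edges. Define the \emph{rivals} of an edge $uw$, where $u\in U$ and $w\in W$, to be
\begin{itemize}
\item the other edges at $w$, if $uw$ is reserved;
\item the other edges at $u$ and the other ordinary edges at $w$, if $uw$ is ordinary.
\end{itemize}
If every edge has more colours in its list than it has rivals, then $H$ has a proper edge-colouring from these lists.
\label{rivals}
\end{lma}

\begin{proof}
We use induction on the number of colours appearing in the lists, and may assume that $H$ has an edge. Fix a colour $c$ from some list, and let $E_c$ be the set of edges whose lists contain $c$. Let $X$ be the set of vertices of $W$ that lie on a reserved edge of $E_c$. Taking one such edge at each vertex of $X$ gives a matching. Among all matchings in $E_c$ that cover $X$, choose $M$ to have as many ordinary edges as possible.

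Every edge $uw\in E_c\setminus M$ has a rival in $M$. If $uw$ is reserved, this holds because $M$ covers $w\in X$. If $uw$ is ordinary and has no rival in $M$, then $M$ has no edge at $u$ and no ordinary edge at $w$. We could then add $uw$ to $M$ and discard the reserved edge of $M$ at $w$, if there is one, contradicting the choice of $M$.

Now give colour $c$ to the edges of $M$, delete these edges, and remove $c$ from all lists. Any edge that loses a colour also loses a rival, so the remaining edges can be coloured by induction.
\end{proof}

The second lemma finds a set of edges that can be left until last. Call a vertex of $G$ \emph{small} if its degree is at most $2k$.

\begin{lma}
Let $k$, $D$ and $G$ be as in Theorem \ref{bound}, and suppose that $G$ has an edge. Then there is a non-empty set $F$ of edges, each having a small endpoint, with the following property. If $a(e)$ denotes the number of edges outside $F$ incident with $e$, and each $e\in F$ is given a list of at least $D-a(e)$ colours, then $F$ can be properly coloured from these lists.
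\label{last}
\end{lma}

\begin{proof}
We may discard isolated vertices. Set $t=2k-1$, and let $S$ be the set of small vertices. As $G$ has average degree at most $2k$, the set $S$ is non-empty.

If some $u\in S$ has a neighbour $w$ with $d(w)\leq D-t$, then $uw$ is incident with at most $t+(D-t-1)=D-1$ other edges, and we can take $F=\{uw\}$. So assume that every vertex of $\Gamma(S)$ has degree greater than $D-t$. Since $D-t\geq 2k+t^2$, the sets $S$ and $\Gamma(S)$ are disjoint, and
$$0\;\geq\;\sum_{v\in V(G)}\bigl(d(v)-2k\bigr)\;\geq\;t^2|\Gamma(S)|-t|S|.$$
Thus $|S|\geq t|\Gamma(S)|$. Choose a minimal non-empty set $U\subseteq S$ with $|U|\geq t|\Gamma(U)|$. Let $W=\Gamma(U)$, and let $F$ be the set of all edges at $U$. These edges form a bipartite graph $H$ with vertex classes $U$ and $W$.

For any non-empty $X\subseteq W$, the set $U\setminus\Gamma(X)$ is a proper subset of $U$ whose neighbours all lie in $W\setminus X$. By minimality it has at most $t(|W|-|X|)$ elements, so $X$ has at least $t|X|$ neighbours in $U$. By Hall's theorem, applied with $t$ copies of each vertex of $W$, we can therefore reserve $t$ edges of $H$ at each vertex of $W$ so that no vertex of $U$ lies on two reserved edges. Declare the other edges of $H$ ordinary.

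Consider an edge $e=uw$ of $H$, with $w\in W$. All edges at $u$ belong to $F$, so $a(e)\leq D-d_H(w)$, and the list of $e$ has at least $d_H(w)$ colours. If $e$ is reserved, it has $d_H(w)-1$ rivals. If $e$ is ordinary, it has at most $t$ rivals at $u$ and exactly $d_H(w)-t-1$ at $w$, so again at most $d_H(w)-1$ in all. Lemma \ref{rivals} now gives the colouring.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
Fix $k$ and $D$, and use induction on the number of edges. The result is trivial if there are none. Otherwise take $F$ from Lemma \ref{last}.

Given edge lists of length $D$, colour the edges of $G-F$ by induction. Each $e\in F$ has at least $D-a(e)$ colours still available, so the colouring extends to $F$.

Given vertex and edge lists of length $D+1$, colour $G-F$ totally by induction, and then uncolour the small vertices of $G$. Each $e\in F$ now has at most one coloured endpoint, so the partial colouring is proper in $G$ and leaves at least $D-a(e)$ colours available for $e$. Hence it extends to $F$. Finally, colour the small vertices one at a time; each has to avoid at most $4k\leq D$ colours.
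\end{proof}

The algorithm now follows as in \cite{meeks16}.

\begin{proof}[Proof of Theorem \ref{fpt}]
We may assume that $k\geq1$. Compute $\Delta=\Delta(G)$, in time $O(kn)$. If $\Delta\geq4k^2$, then Theorem \ref{bound} with $D=\Delta$ gives $\ch'(G)=\Delta$ and $\ch_T(G)=\Delta+1$.

Suppose that $\Delta<4k^2$. The \emph{total graph} $T(G)$ has vertex set $V(G)\cup E(G)$, with two elements joined when a proper total colouring must give them different colours. The \emph{line graph} $L(G)$ is its subgraph induced by $E(G)$. The numbers we want are the list chromatic numbers of $T(G)$ and $L(G)$. These graphs have at most $(k+1)n$ vertices and maximum degree at most $2\Delta$, so they can be constructed in time $k^{O(1)}n$.

Take a tree decomposition of $G$ of width at most $k$, and add to each bag all edges having an endpoint in that bag. The bags containing an edge $uv$ form the union of the subtrees for $u$ and $v$, which intersect. Moreover, any two elements adjacent in $T(G)$ share a bag. We thus have a tree decomposition of $T(G)$ with bags of size at most $(k+1)(\Delta+1)$. So $T(G)$ and $L(G)$ have treewidth less than $4k^2(k+1)$, and Theorem \ref{vertex} applies to both.
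\end{proof}

\section{List Hamilton Path}
\label{hamilton}

We now prove the second theorem of Meeks and Scott, with W[2] in place of W[1].

\begin{thm}
\textsc{List Hamilton Path} is W[2]-hard, and hence W[1]-hard, with parameter pathwidth. If the exponential time hypothesis holds, it cannot be solved in time $f(w)N^{o(w)}$ on $N$-vertex graphs of pathwidth $w$.
\label{hard}
\end{thm}

We keep two ideas from \cite{meeks16}: a vertex is selected by the time at which a certain path is traversed, and a further long path fills the time left over. The vertices $z_u$ below play the part of the clause vertices in the textbook reduction from 3-SAT to \textsc{Hamilton Path} \cite{sipser13}.

Let $(G,k)$ be an instance of \textsc{Dominating Set}, where $V(G)=\{1,\ldots,n\}$ and $1\leq k\leq n$. Set $N=n(2n+2)+1$. Call the positions $1+j(2n+2)$, for $0\leq j\leq n$, \emph{checkpoints}. Between consecutive checkpoints lie $n$ \emph{windows} $I_1,\ldots,I_n$, each an interval of $2n+1$ positions. The graph $H$ and its lists consist of the following.
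\begin{itemize}
\item There are $k$ disjoint paths $P_i=P_i[0]\ldots P_i[n]$, whose $2k$ ends we call \emph{terminals}. The vertices of these paths may take any position other than a checkpoint.
\item For each $u\in V(G)$ there is a vertex $z_u$, joined to $P_i[u-1]$ and $P_i[u]$ for every $i$. Its list is the union of the windows $I_v$ for which $v$ is equal or adjacent to $u$ in $G$.
\item There is one more path $Q$, on $N-k(n+1)-n>0$ vertices, so that $H$ has exactly $N$ vertices. Each vertex of $Q$ is joined to every terminal and may take any position.
\end{itemize}

\begin{lma}
$H$ has a valid Hamilton path if and only if $G$ has a dominating set of at most $k$ vertices.
\label{equivalent}
\end{lma}

\begin{proof}
Suppose that $G$ has such a set, and enlarge it to consist of $k$ distinct vertices $v_1,\ldots,v_k$. For each $u\in V(G)$, choose one $i$ with $v_i$ equal or adjacent to $u$, and insert $z_u$ between $P_i[u-1]$ and $P_i[u]$. This turns $P_i$ into a path $P_i'$ on at most $2n+1$ vertices. Place $P_i'$ in consecutive positions of the window $I_{v_i}$, and fill all unused positions with the vertices of $Q$, in order. Each $P_i'$ is then preceded and followed by a vertex of $Q$, so we have a Hamilton path, and it respects every list.

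Conversely, take a valid Hamilton path, and let $S$ be the set of $v$ such that some $z_u$ has its position in $I_v$. The lists of the vertices $z_u$ ensure that $S$ dominates $G$. Every checkpoint is occupied by a vertex of $Q$, and the only vertices outside $Q$ with a neighbour in $Q$ are the terminals. So if $z_u$ lies in $I_v$, then on following the path from $z_u$ in either direction we meet a terminal before leaving $I_v$. Each window $I_v$ with $v\in S$ therefore contains two of the $2k$ terminals, and so $|S|\leq k$.
\end{proof}

\begin{lma}
The pathwidth of $H$ is at most $4k$.
\label{width}
\end{lma}

\begin{proof}
Start with the pairs of consecutive vertices of $Q$, in order, and continue with the bags $\{z_u\}\cup\{P_i[u-1],P_i[u]:1\leq i\leq k\}$ for $u=1,\ldots,n$. Adding all the terminals to every bag gives a path decomposition of $H$ with bags of size at most $4k+1$.
\end{proof}

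\begin{proof}[Proof of Theorem \ref{hard}]
The graph $H$ has $N=O(n^2)$ vertices, and it can be constructed, with its lists, in polynomial time. By Lemmas \ref{equivalent} and \ref{width}, this is a parameterised reduction in which the new parameter is at most $4k$. In particular, an algorithm with running time $f(w)N^{o(w)}$ would solve \textsc{Dominating Set} in time $g(k)n^{o(k)}$ for some function $g$. Both assertions now follow from Theorem \ref{domset}.
\end{proof}

\section{Conclusions and Open Problems}

We have given short proofs of the two main theorems of \cite{meeks16}. The proof of Theorem \ref{bound} uses treewidth only to bound the average degree of subgraphs, so it applies unchanged to graphs of maximum average degree at most $2k$. Bruhn, Lang and Stein \cite{bruhn16} suggest that a maximum degree linear in the treewidth should already force $\ch'(G)=\Delta(G)$. Our argument does not reach this, as it loses one factor of $k$ in the degree count and another in reserving edges.

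We have also shown that \textsc{List Hamilton Path} is W[2]-hard with parameter pathwidth. The graphs in our reduction contain many disjoint triangles, so the reduction does not address the question, raised in \cite{meeks16}, of whether the problem is fixed parameter tractable with respect to the size of a feedback vertex set.

\end{document}
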